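\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
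\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\off}{\mathtt{off}}
\newcommand{\scan}{\mathtt{scan}}
\newcommand{\test}{\mathtt{test}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{The optimal dimension for the simulation of a subshift by another one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subshift of dimension $d_1$ simulates a subshift of dimension $d_2$ by products, factors, finite type conditions, sub-actions and superpositions exactly when the forbidden patterns of the second are enumeration reducible to those of the first. Aubrun and Sablik asked whether the dimension $d_1+d_2+2$ used in their construction can be lowered. We prove that the optimal dimension is $\max(d_1,d_2+1)$ for all $d_1$ and $d_2$. We also determine it when the number of sub-actions is limited: it is $d_1+d_2$ for one sub-action and $\max(d_1,d_2)+1$ for two, and three sub-actions reach the optimum.
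\end{abstract}

\maketitle

\section*{Introduction}

A subshift is the set of colourings of $\Z^d$ which avoid a given family of finite patterns. When the family is finite the subshift is a set of tilings, and when it is recursively enumerable the subshift is called effective. These two classes are closely related. Hochman~\cite{Hoc09} realized every effective subshift of dimension $d$ as a factor of a sub-action of a set of tilings of dimension $d+2$. Aubrun and Sablik~\cite{AS13} and Durand, Romashchenko and Shen~\cite{DRS12} then showed that dimension $d+1$ is enough.

This result has a relative version, in which an arbitrary subshift $\T_1$ serves as an oracle. Aubrun and Sablik~\cite{AS09} say that $\T_1$ simulates $\T_2$ if $\T_2$ can be built from $\T_1$ with five operations: product, finite type, factor, sub-action and superposition. Their closure theorem compares this relation with a reducibility between languages of forbidden patterns. Jeandel and Vanier~\cite{JV19} identified the appropriate reducibility as enumeration reducibility, and proved the theorem in that form, as an analogue of the relative Higman theorem for groups.

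If $\T_1$ and $\T_2$ have dimensions $d_1$ and $d_2$, the construction of~\cite{AS09} passes through dimension $d_1+d_2+2$. The first open question of that article asks whether this number can be decreased. To our knowledge the least possible value has not been determined. Our main result (Theorem~\ref{main}) determines it for all $d_1$ and $d_2$, and for every allowed number of sub-actions:
\[
\begin{array}{c|c|c|c}
\text{number of sub-actions} & 1 & 2 & 3\text{ or more}\\
\hline
\text{optimal dimension} & d_1+d_2 & \max(d_1,d_2)+1 & \max(d_1,d_2+1)
\end{array}
\]
Thus the simulated subshift needs one additional dimension, as it does without an oracle, while an oracle of dimension at least two can be read without leaving its own dimension.

The upper bounds use the theorem of~\cite{AS13,DRS12} as a black box. The lower bounds need more than the usual proofs of non-soficity. Indeed, a superposition imposes an arbitrary constraint on each row, so it can carry the whole content of a square across its border. We construct an effective subshift which is not a factor of any subshift defined by constraints along hyperplanes, in finitely many directions, whether these constraints are computable or not.

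Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:op} recalls the five operations and defines the dimension of a simulation. Section~\ref{sec:oracle} builds the subshifts which query an oracle. Section~\ref{sec:limits} gives three obstructions to simulation. The main result is stated and proved in Section~\ref{sec:main}.

\section{Definitions}\label{sec:def}

\subsection{Subshifts and languages}

Let $\A$ be a finite alphabet and $d\geq1$. We write $e_1,\dots,e_d$ for the canonical basis of $\Z^d$, we use the supremum norm, and we put $\U_N=[0,N-1]^d$. The group $\Z^d$ acts on the \emph{configurations} $x\in\A^{\Z^d}$ by $(\sigma^ux)(v)=x(u+v)$. A \emph{pattern} is an element $p\in\A^{\Sp}$, where $\Sp\subset\Z^d$ is a finite set called its \emph{support}. It \emph{appears} in $x$ if the restriction $(\sigma^ux)_{\Sp}$ equals $p$ for some $u$. It is \emph{elementary of radius $n$} if $\Sp=[-n,n]^d$.

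\begin{definition}
For a set $P$ of patterns, the \emph{subshift} $\T_P$ is the set of configurations in which no pattern of $P$ appears. It is \emph{of finite type} (an SFT) if $P$ can be chosen finite, and \emph{effective} if $P$ can be chosen recursively enumerable. The \emph{language} $\Lang(\T)$ of a subshift $\T$ is the set of elementary patterns which appear in some element of $\T$. Its complement among the elementary patterns is denoted by $\Lang(\T)^c$.
\end{definition}

Subshifts are exactly the closed $\sigma$-invariant sets, and $\T=\T_{\Lang(\T)^c}$. A pattern is \emph{$P$-admissible} if it contains no translate of a pattern of $P$. We often use the following consequence of compactness.

\begin{lemma}\label{compact}
For every $P$ and every finite $\Sp\subset\Z^d$ there is $\rho\in\N$ with the following property. If a $P$-admissible pattern has a support containing $\Sp+[-\rho,\rho]^d$, then its restriction to $\Sp$ appears in $\T_P$.
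\end{lemma}

\subsection{Invariant measures}

All measures are Borel probability measures, logarithms are in base $2$, and $H$ is the Shannon entropy. The entropy of a nonempty subshift $\T$, and that of an invariant measure $\mu$, are
\[
h(\T)=\lim_{N} N^{-d}\log|\{x_{\U_N}:x\in\T\}|,\qquad h(\mu)=\lim_N N^{-d}H(x_{\U_N}),
\]
where $x$ has law $\mu$ in the second formula. We need two classical facts.
\begin{itemize}
\item[(M1)] A nonempty subshift $\T$ carries invariant measures, and the supremum of their entropies is $h(\T)$ (see~\cite{Mis76}).
\item[(M2)] Let a subgroup of $\Z^d$ act continuously on two compact metric spaces, and let $f$ be a continuous equivariant map from the first onto the second. Then every invariant measure on the second is the image of an invariant measure on the first. (Take any preimage and average it over large boxes.)
\end{itemize}

\section{Operations on subshifts}\label{sec:op}

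\subsection{The five operations}

The following operations are those of~\cite{AS09}. The first three keep the dimension. Let $\T$ and $\T'$ be subshifts of dimension $d$.

\begin{itemize}
\item \textbf{Product.} It gives $\T\times\T'$, on the product alphabet. The two components are called \emph{layers}.
\item \textbf{Finite type.} For a finite set $P$ of patterns, it gives $\T\cap\T_P$.
\item \textbf{Factor.} For a \emph{morphism} $\pi$, that is, a continuous map between full shifts which commutes with $\sigma$, it gives $\pi(\T)$. Morphisms are given by local rules. Factors of SFTs are called \emph{sofic}.
\item \textbf{Sub-action.} For an injective homomorphism $\iota:\Z^{d'}\to\Z^d$ with $1\leq d'\leq d$, it gives $\{x\circ\iota:x\in\T\}$, of dimension $d'$.
\item \textbf{Superposition.} For an injective homomorphism $\iota:\Z^d\to\Z^{d'}$ with $d'>d$, whose image is a direct summand, it gives $\{x:(\sigma^ux)\circ\iota\in\T\text{ for all }u\in\Z^{d'}\}$, of dimension $d'$.
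\end{itemize}

Sofic subshifts are stable under all these operations except sub-action. Effective subshifts are stable under all five (the argument is recalled in Section~\ref{sec:direct}).

\subsection{Dimension of a simulation}

\begin{definition}
A \emph{simulation} of $\T_2$ by $\T_1$ is a finite sequence of subshifts which starts with $\T_1$ and ends with $\T_2$, and in which every term after the first is a full shift or results from earlier terms by one operation. Its \emph{dimension} is the largest dimension of a term. Its \emph{number of sub-actions} is the number of terms produced by a sub-action.
\end{definition}

Full shifts are also used freely in the construction of~\cite{AS09}; see Remark~\ref{rem:full} for the version without them. A sofic subshift can thus be inserted in a simulation in its own dimension and with no sub-action.

For a homomorphism $\theta:\Z^D\to\Z^d$ and a subshift $\T$ of dimension $d$, put $\theta^*\T=\{x\circ\theta:x\in\T\}$.

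\begin{theorem}[{\cite[Theorem 3.1]{AS13}, \cite[Theorem 10]{DRS12}}]\label{lift}
If $\T$ is an effective subshift of dimension $d$, if $D>d$ and if $\theta:\Z^D\to\Z^d$ is onto, then $\theta^*\T$ is sofic.
\end{theorem}

The usual statement concerns the projection $\Z^{d+1}\to\Z^d$; it is given in that form in~\cite[Section 2]{CPV}. The statement above follows by adding constant directions and changing the basis of $\Z^D$.

\section{Simulation of an oracle by subshifts}\label{sec:oracle}

\subsection{Toeplitz codes}

We store a set of integers in a Toeplitz configuration. This is a standard device, used for instance in~\cite{BS19}. Let $\Z_3$ be the ring of $3$-adic integers. A nonzero $\xi\in\Z_3$ has a \emph{level} $\lv(\xi)\in\N$ and a \emph{digit} $\tau(\xi)\in\{1,2\}$, defined by
\[
\xi\equiv\tau(\xi)\,3^{\lv(\xi)}\pmod{3^{\lv(\xi)+1}}.
\]

\begin{definition}
Let $S\subseteq\N$ and $\omega\in\Z_3$. A configuration $(t,c)\in(\{1,2\}\times\{0,1\})^{\Z^d}$ is a \emph{code of $S$ with phase $\omega$} if, for all $g\in\Z^d$, $n\in\N$ and $\epsilon\in\{1,2\}$,
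\begin{equation}\label{code}
\omega+g_1\equiv\epsilon\,3^n\pmod{3^{n+1}}\quad\Longrightarrow\quad t(g)=\epsilon\ \text{ and }\ c(g)=\one_S(n).
\end{equation}
We denote by $\bK_S$ the set of codes of $S$, and by $\bK$ the set of all codes.
\end{definition}

Each instance of~\eqref{code} involves finitely many symbols of $(\omega,S,t,c)$, and shifting a code only changes its phase. By compactness $\bK_S$ and $\bK$ are nonempty subshifts. Moreover a pattern is absent from $\bK$ if and only if finitely many instances already exclude it, so $\bK$ is effective.

Consider $3^m$ consecutive sites in direction $e_1$ in a code of $S$. On them $\omega+g_1$ takes each residue modulo $3^m$ once. Hence the number of these sites where $c=1$ is
\[
2\sum_{n\in S,\ n<m}3^{m-1-n}+\epsilon',\qquad\text{with }\epsilon'\in\{0,1\}.
\]
This number determines $S\cap[0,m-1]$. We may therefore fix a recursive map which sends every pattern on such a segment to a subset of $[0,m-1]$, called its \emph{reading}, in such a way that the segments of $\bK_S$ have reading $S\cap[0,m-1]$.

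\begin{lemma}\label{noeff}
If $S$ is not recursive, $\bK_S$ contains no nonempty effective subshift.
\end{lemma}

\begin{proof}
Suppose that $\T\subseteq\bK_S$ is nonempty and effective. Enumerate the segments of length $3^m$ which are absent from $\T$, until all the remaining ones have the same reading. This eventually happens, and the common reading is $S\cap[0,m-1]$. So $S$ is recursive.
\end{proof}

\subsection{A library of patterns}

Fix $\A$ and $d$, and list the elementary patterns recursively as $p_0,p_1,\dots$ by nondecreasing radius. The side of $p_n$ is at most $2n+1\leq3^n$. Let $R_n$ be the cube with the same side and with lowest corner $3^ne_1$. It lies in the slab $3^n\leq u_1<3^{n+1}$.

The \emph{library} is the recursive configuration $\lambda$ on $\Z^d$ whose letter at $u$ has the following five fields:
\begin{itemize}
\item three bits: $\mathsf o=1$ iff $u=0$, $\ \mathsf z=1$ iff $u_1=0$, $\ \mathsf s=1$ iff $u_1\in\{1,3,9,\dots\}$;
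\item a digit $\mathsf r$, equal to $\tau(u_1)$ if $u_1>0$ and to $1$ otherwise;
\item a letter $\mathsf a\in\A\cup\{\bot\}$, which spells $p_n$ on each $R_n$ and equals $\bot$ elsewhere.
\end{itemize}

\begin{definition}
A subshift $\bB$ is a \emph{library subshift} if $\lambda\in\bB$ and $\lambda$ is the only element of $\bB$ with $\mathsf o=1$ at the origin.
\end{definition}

Forbidding the patterns which have $\mathsf o=1$ at the origin and disagree with $\lambda$ gives an effective library subshift $\bB_0$. Theorem~\ref{lift} makes it available in dimension $d+1$. The next proposition avoids this additional dimension, by letting every row compute its own part of $\lambda$.

\begin{proposition}\label{rows}
If $d\geq2$, some library subshift can be built from full shifts within dimension $d$, with one sub-action.
\end{proposition}

\begin{proof}
Consider one-dimensional configurations in which each site carries a library letter and a subset of $\{1,\dots,d\}$, whose elements we call marks. Impose the following condition: whenever the marks $1,\dots,d$ occur at positions $a_1,\dots,a_d$, the library letter at every position $i$ is
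\[
\lambda(i-a_1,\,a_2-a_1,\,\dots,\,a_d-a_1).
\]
This defines an effective subshift. By Theorem~\ref{lift} it is a sub-action of a sofic subshift of dimension $2$. Superpose it on the lines of direction $e_1$ in $\Z^d$.

Let $\G_1=\{u:u_1=0\}$, and let $\G_j=\{u:u_1=u_j\}$ for $2\leq j\leq d$. Add two finite type conditions: the set of sites with mark $j$ is invariant under the generators of $\G_j$, and a site with $\mathsf o=1$ carries all the marks. Finally erase the marks, and call the result $\bB$.

If $\mathsf o=1$ at the origin, then mark $j$ is present on all of $\G_j$. On the line through $(0,u_2,\dots,u_d)$ we may then take $a_1=0$ and $a_j=u_j$, so this line agrees with $\lambda$. Conversely $\lambda$, with mark $j$ exactly on $\G_j$, satisfies all the conditions. So $\bB$ is a library subshift.
\end{proof}

\subsection{A one-dimensional oracle}

\begin{proposition}\label{dimone}
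Let $\T$ be a subshift of dimension $d\geq2$. Within dimension $d$ and with two sub-actions, $\T$ simulates a subshift $\T^\flat$ of dimension $1$, whose letters include a field $\mathsf o$ and a bit $m$, such that for all $n$
\begin{equation}\label{flat}
p_n\in\Lang(\T)\iff\text{some element of $\T^\flat$ has $\mathsf o=1$ at $0$ and $m=1$ at $3^n$.}
\end{equation}
The same holds within dimension $d+1$ with one sub-action.
\end{proposition}

\begin{proof}
Let $\bB$ be a library subshift. Consider the triples $(x,b,m)\in\T\times\bB\times\{0,1\}^{\Z^d}$ which satisfy, at every site $u$:
\begin{itemize}
\item $m(u)=m(u-e_i)$ for $2\leq i\leq d$;
\item $m(u)=m(u-e_1)$, unless $b$ has $\mathsf s=1$ at $u$;
\item if $m(u)=1$ and $b$ has $\mathsf a\neq\bot$ at $u$, then $x(u)=\mathsf a$.
\end{itemize}
Let $\T^\flat$ be the sub-action of this subshift on $\Z e_1$.

Suppose that $\mathsf o=1$ at the origin and $m(3^ne_1)=1$. Then $b=\lambda$, so $m=1$ on the whole slab $3^n\leq u_1<3^{n+1}$, and $x$ spells $p_n$ on $R_n$. Conversely, if $p_n\in\Lang(\T)$, choose $x\in\T$ which spells $p_n$ on $R_n$, take $b=\lambda$, and let $m$ be the indicator of this slab. This proves~\eqref{flat}.

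Taking $\bB$ from Proposition~\ref{rows} gives the first statement. For the second, let $\theta:\Z^{d+1}\to\Z^d$ be the projection. Take the product of the superposition of $\T$ on the hyperplanes parallel to $\Z^d\times\{0\}$, of the sofic subshift $\theta^*\bB_0$ and of $\{0,1\}^{\Z^{d+1}}$. Impose the three conditions in each of these hyperplanes. The sub-action on $\Z e_1$ is the subshift $\T^\flat$ associated with $\bB_0$.
\end{proof}

\section{Obstructions to simulation}\label{sec:limits}

\subsection{Constraints along hyperplanes}

\begin{definition}
A set $P$ of patterns of dimension $d$ is \emph{thin} if there are an integer $r$ and a finite nonempty set $\Phi$ of nonzero linear forms $\Z^d\to\Z$ with the following property: for each $p\in P$, some $\ell\in\Phi$ satisfies $|\ell(u-u')|\leq r$ for all $u,u'$ in the support of $p$. A subshift is \emph{flat} if it is a factor of some $\T_P$ with $P$ thin.
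\end{definition}

No computability is required of $P$. Adding finitely many patterns to a thin set keeps it thin. In particular the factor map can be taken letter-to-letter, by recording the image in an additional layer.

\begin{lemma}\label{flatstable}
Sofic subshifts are flat, and so is every superposition of an arbitrary subshift. Flat subshifts are stable under product, finite type, factor, and sub-actions which keep the dimension.
\end{lemma}

\begin{proof}
Finite sets are thin. A superposition is defined by patterns supported in the image of $\iota$, on which some nonzero form vanishes. For a product, take the union of the two sets of forms. A finite type condition on $\pi(\T_P)$ pulls back to a finite type condition on $\T_P$. Stability under factors is clear.

Let $\iota:\Z^d\to\Z^d$ be injective, let $P$ be thin and let $\pi$ be letter-to-letter. Choose a finite set $R\ni0$ of representatives of the cosets of $\iota(\Z^d)$, and recode $z$ as $\hat z(u)=(z(\iota(u)+a))_{a\in R}$. This is a bijection between full shifts, and $\pi(z)\circ\iota$ is a letter-to-letter image of $\hat z$. The absence from $z$ of a translate of $p\in P$ with support $\Sp$ is a condition on the restriction of $\hat z$ to $\{u:(\iota(u)+R)\cap\Sp\neq\emptyset\}$. If $\ell$ varies by at most $r$ on $\Sp$, then the nonzero form $\ell\circ\iota$ varies by at most $r+\operatorname{diam}\ell(R)$ on this set. So the recoded subshift is defined by a thin set.
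\end{proof}

We now construct an effective subshift which is not flat. Let $N\geq100$ be even and put $n=N^d$. Identify $\{0,1\}^{\U_N}$ recursively with $\FF^2$, where $\FF$ is the field with $2^{n/2}$ elements. Say that $\alpha=(\alpha_1,\alpha_2)$ is \emph{incident} to $\beta=(\beta_1,\beta_2)$ if $\alpha_2=\beta_1\alpha_1+\beta_2$. There are $|\FF|^3=2^{3n/2}$ incident pairs. The following bound on points and lines is well known.

\begin{lemma}\label{incidence}
If no element of $A\subseteq\FF^2$ is incident to an element of $A'\subseteq\FF^2$, then $|A||A'|\leq2^{3n/2}$.
\end{lemma}

\begin{proof}
Assume $A\neq\emptyset$, choose $\beta$ uniformly, and let $\xi$ be the number of elements of $A$ incident to $\beta$. One given element is incident to $\beta$ with probability $|\FF|^{-1}$, and two distinct ones with probability at most $|\FF|^{-2}$. So $\xi$ has mean $|A|/|\FF|$ and variance at most its mean. Chebyshev's inequality gives $|A'|/|\FF|^2\leq\Pr(\xi=0)\leq|\FF|/|A|$.
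\end{proof}

Fix a recursive sequence $(v_N)$ of nonzero vectors of $\Z^d$, indexed by the even integers $N\geq100$, in which every nonzero vector occurs infinitely often. Define $\bI\subseteq\{0,1\}^{\Z^d}$ by forbidding, for each such $N$, the patterns of support
\[
\Sp_N=\U_N\cup(Nv_N+\U_N)
\]
whose first block is incident to their second block. The subshift $\bI$ is effective.

\begin{proposition}\label{large}
The subshift $\bI$ is nonempty and $h(\bI)\geq7/8$.
\end{proposition}

\begin{proof}
We use the counting method of Rosenfeld~\cite{Ros22}. Put $\gamma=2^{7/8}$, and let $c(\Sp)$ be the number of admissible patterns of support $\Sp$, with $c(\emptyset)=1$. We show by induction on $|\Sp|$ that $c(\Sp\cup\{u\})\geq\gamma\,c(\Sp)$ for all $u\notin\Sp$.

The admissible patterns on $\Sp$ have $2c(\Sp)$ extensions to $u$. An extension which is not admissible contains a forbidden pattern that covers $u$. For a given $N$, with $n=N^d$, there are at most $2n$ positions and $2^{3n/2}$ values for this forbidden pattern. The rest of the extension is an admissible pattern on $\Sp$ minus $2n-1$ sites. By induction there are at most $\gamma^{1-2n}c(\Sp)$ of these. Therefore
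\[
c(\Sp\cup\{u\})\geq c(\Sp)\Big(2-\sum_{n\geq100}2n\,2^{3n/2}\gamma^{1-2n}\Big)\geq c(\Sp)\Big(2-\sum_{n\geq100}4n\,2^{-n/4}\Big)\geq\gamma\,c(\Sp),
\]
since the last sum is less than $10^{-3}$.

It follows that $c(\U_M)\geq\gamma^{M^d}$ for all $M$, and $\bI\neq\emptyset$ by compactness. Fix $k$, and let $L_k$ be the number of patterns of support $\U_k$ which appear in $\bI$. Cut $\U_M$ into cubes of side $k$ and apply Lemma~\ref{compact} to those which are far from the border. This gives $c(\U_M)\leq L_k^{(M/k)^d}2^{O(M^{d-1})}$. Letting $M\to\infty$ we get $L_k\geq\gamma^{k^d}$.
\end{proof}

\begin{proposition}\label{small}
Every invariant measure $\mu$ carried by a flat subshift contained in $\bI$ satisfies $h(\mu)\leq3/4$. In particular $\bI$ is not flat.
\end{proposition}

The proof is a rectangle argument, as in communication complexity. The two parties hold two interlaced periodic sets, chosen so that no constraint sees both of them.

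\begin{proof}
Write the flat subshift as $\pi(\T_P)$, with $\pi$ letter-to-letter and $P$ thin for $r$ and $\Phi$. By (M2), $\mu$ is the image of an invariant measure $\nu$ on $\T_P$. Let $z$ have law $\nu$, and put $y=\pi(z)$.

\step{Step 1: two sets which no constraint connects.}
Choose $v\in\Z^d$ such that $|\ell(v)|>\|\ell\|_1$ for all $\ell\in\Phi$, where $\|\ell\|_1$ is the sum of the absolute values of the coefficients. A large multiple of a vector outside all the kernels will do. Choose an integer $K$ with $K\geq2|\ell(v)|$ for all $\ell\in\Phi$. Let $N>r$ be such that $v_N=v$, and put
\[
V_0=\U_N+KN\Z^d,\qquad V_1=V_0+Nv.
\]
If $u\in V_0$ and $u'\in V_1$, then $u'-u=N(v+Kj)+w$ with $j\in\Z^d$ and $\|w\|<N$. Since $|\ell(v)+K\ell(j)|\geq|\ell(v)|$, we obtain
\[
|\ell(u'-u)|\geq N\big(|\ell(v)|-\|\ell\|_1\big)\geq N>r\qquad\text{for all }\ell\in\Phi.
\]
So $V_0$ and $V_1$ are disjoint, and no translate of the support of a pattern of $P$ meets both.

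\step{Step 2: rectangles.}
Let $\rho$ be given by Lemma~\ref{compact} for $P$ and $\Sp_N$. For a large integer $M$, put $Q=\U_{MKN}$ and $O=Q\setminus(V_0\cup V_1)$. Let $J$ be the set of $a\in KN\Z^d$ such that $a+\Sp_N+[-\rho,\rho]^d\subseteq Q$. Then $|J|=M^d-O(M^{d-1})$.

Let $z',z''\in\T_P$ agree on $O$. By Step 1, the pattern on $Q$ which follows $z'$ outside $V_1$ and $z''$ on $V_1$ is $P$-admissible. For $a\in J$, its restriction to $a+\Sp_N$ therefore appears in $\T_P$. So the block of $\pi(z')$ on $a+\U_N$ is not incident to the block of $\pi(z'')$ on $a+Nv+\U_N$. Thus, once $z_O$ is fixed, the sets of possible values of the two blocks of $y_{a+\Sp_N}$ satisfy the hypothesis of Lemma~\ref{incidence}. Hence
\[
H(y_{a+\Sp_N}\mid z_O)\leq\tfrac32N^d.
\]

\step{Step 3: entropy.}
Put $H_z=H(z_{\U_N})$ and $H_y=H(y_{\U_N})$, so that $H(z_{\U_N}\mid y_{\U_N})=H_z-H_y$. For $a\in J$, invariance gives
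\[
H(z_{a+\Sp_N}\mid z_O)\leq H(y_{a+\Sp_N}\mid z_O)+H(z_{a+\Sp_N}\mid y_{a+\Sp_N})\leq\tfrac32N^d+2(H_z-H_y).
\]
The set $Q$ is a union of $(MK)^d$ cubes of the grid of side $N$. Reveal first the cubes which make up $O$, then the $|J|$ disjoint pairs of cubes $a+\Sp_N$, and then the other cubes. The chain rule gives
\[
H(z_Q)\leq(MK)^dH_z-|J|\big(2H_y-\tfrac32N^d\big).
\]
Divide by $(MKN)^d$ and let $M\to\infty$:
\[
h(\nu)\leq\frac{H_z}{N^d}-\frac1{K^d}\Big(\frac{2H_y}{N^d}-\frac32\Big).
\]
Now let $N\to\infty$ along the integers with $v_N=v$. Since $K$ is fixed, we get $h(\nu)\leq h(\nu)-K^{-d}(2h(\mu)-\frac32)$, that is, $h(\mu)\leq3/4$. The last assertion follows from Proposition~\ref{large} and (M1).
\end{proof}

\subsection{An oracle which is hard to read}\label{sec:frames}

Let $\bF$ be the following SFT of dimension $d$. Each site $u$ carries a \emph{frame} $(f_1,\dots,f_d)\in\{-1,0,1\}^d$ and a bit. The value $f_i$ depends only on $u_i$ and is nondecreasing in $u_i$. The bit is $0$ unless $f_1=\dots=f_d=0$. Let $\bF_0$ be the set of elements of $\bF$ in which some $f_i$ is constant. It is a finite union of SFTs, so it is sofic.

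\begin{lemma}\label{wander}
A measure on $\bF$ which is invariant under $\sigma^v$ for some $v\neq0$ is carried by $\bF_0$.
\end{lemma}

\begin{proof}
Choose $i$ with $v_i\neq0$. If $f_i$ is not constant, it has a first jump, at some $j\in\Z$. The corresponding events are disjoint, and $\sigma^v$ moves $j$ by $|v_i|$. So they all have measure $0$.
\end{proof}

For $q\in\{0,1\}^{[-n,n]^d}$, let $x_q\in\bF$ be the configuration whose frame vanishes exactly on $[-n,n]^d$ and whose bits spell $q$ there. We say that a translate of $x_q$ has an \emph{$n$-cube} with \emph{content} $q$. Let $[q]$ be the restriction of $x_q$ to $[-n-1,n+1]^d$. The elements of $\bF$ in which $[q]$ appears are exactly the translates of $x_q$. For a subshift $\T\subseteq\bF$, we write $\T\setminus q$ for the subshift obtained by forbidding $[q]$.

Let $\A$ be the alphabet of $\bF$. A \emph{reader} $\R$ consists of an SFT $\bW$ of dimension $d$ on an alphabet $\A^m\times\C$, and of an injective homomorphism $\iota:\Z^{d'}\to\Z^d$ with $1\leq d'<d$. For $\T\subseteq\bF$, put
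\[
\R(\T)=\big\{w\circ\iota:w\in\bW\cap(\T^m\times\C^{\Z^d})\big\}.
\]
Up to renaming letters there are countably many readers. The next lemma is a variant of the classical count of the information which crosses the border of a cube; see for instance~\cite{DR}.

\begin{lemma}\label{reader}
Let $\R$ be a reader and let $\T\subseteq\bF$ be an SFT. The number of $q\in\{0,1\}^{[-n,n]^d}$ such that $\R(\T\setminus q)\neq\R(\T)$ is at most $2^{O(n^{d-1})}$.
\end{lemma}

\begin{proof}
The subshift $\bZ=\bW\cap(\T^m\times\C^{\Z^d})$ is an SFT. Let $r$ bound the diameters of its forbidden patterns, and put $\G=\iota(\Z^{d'})$. In a configuration $w\in\bZ$, each of the $m$ layers from $\T$ has at most one $n$-cube. Join two of these cubes if they are at distance at most $r$, and call \emph{region} the union of the cubes of a connected component. A region $R$ has diameter $O(n)$, and distinct regions are at distance more than $r$. Let $\partial R$ be the set of sites outside $R$ at distance at most $r$ from $R$.

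The \emph{type} of a region $R$ of $w$ consists of the following data, up to a common translation:
\begin{itemize}
\item the cubes which form $R$, with the indices of their layers;
\item the set $R\cap\G$;
\item the frames of all $m$ layers on $R$;
\item the restriction of $w$ to $\partial R\cup(R\cap\G)$.
\end{itemize}
The first three items take polynomially many values in $n$. Indeed, the trace on $R$ of a coset of $\G$ is empty or determined by one of its points, and each $f_i$ is monotone. The set in the last item has $O(n^{d-1})$ sites, because $\G$ lies in a hyperplane. So there are $2^{O(n^{d-1})}$ types.

For each type which occurs in $\bZ$, fix one occurrence as a model. Call $q$ \emph{used} if it is the content of one of the cubes which form a model. At most $2^{O(n^{d-1})}$ patterns are used.

Given $w\in\bZ$, replace the restriction of $w$ to each region by the model of its type, and call the result $w'$. On each set $R\cup\partial R$, the configuration $w'$ agrees with an element of $\bZ$. A set of diameter at most $r$ either lies in such a set or meets no region. Hence $w'\in\bZ$. Moreover $w'$ agrees with $w$ on $\G$, and it has the same frames as $w$. So all the $n$-cubes of $w'$ have used contents. If $q$ is not used, this shows that $w\circ\iota=w'\circ\iota\in\R(\T\setminus q)$. The inclusion $\R(\T\setminus q)\subseteq\R(\T)$ is clear.
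\end{proof}

Fix a recursive map $\kappa:\N\to\N\times\{0,1\}$ under which every element has infinitely many preimages.

\begin{proposition}\label{hard}
For all $d\geq1$ and $S\subseteq\N$ there is a subshift $\X$ with $\bF_0\subseteq\X\subseteq\bF$ such that:
\begin{enumerate}
\item $\one_S(k)=b$ if and only if $[q]\in\Lang(\X)^c$ for some $q$ whose radius $n$ satisfies $\kappa(n)=(k,b)$;
\item if $\X$ simulates a subshift $\bS$ of dimension $d$ without sub-action, then every sub-action of $\bS$ of dimension less than $d$ is effective.
\end{enumerate}
\end{proposition}

\begin{proof}
List the readers as $\R_0,\R_1,\dots$ (there are none if $d=1$). Put $\X^{(0)}=\bF$, and suppose that the SFT $\X^{(k)}$ has been defined. There are $2^{(2n+1)^d}$ patterns $q$ of radius $n$. By Lemma~\ref{reader} we can choose a large $n$ with $\kappa(n)=(k,\one_S(k))$, and a pattern $q_k$ of radius $n$, such that $\X^{(k+1)}=\X^{(k)}\setminus q_k$ satisfies
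\[
\R_i(\X^{(k+1)})=\R_i(\X^{(k)})\qquad\text{for all }i\leq k.
\]
Let $\X=\bigcap_k\X^{(k)}$. It is $\bF$ minus the orbits of the configurations $x_{q_k}$. This gives $\bF_0\subseteq\X$ and property (1). By compactness
\[
\R_i(\X)=\bigcap_k\R_i(\X^{(k)})=\R_i(\X^{(i)}),
\]
which is a sub-action of an SFT. So $\R(\X)$ is effective for every reader $\R$.

Now consider a simulation without sub-action. Its terms of dimension less than $d$ do not depend on $\X$ and are sofic, and so are their superpositions. By induction, each term of dimension $d$ has the form $\pi(\bW\cap(\X^m\times\C^{\Z^d}))$, with $\bW$ an SFT and $\pi$ a morphism. Enlarging $\C$, we may assume that $\pi$ is letter-to-letter. A sub-action of dimension less than $d$ of this term is then a factor of some $\R(\X)$. This proves (2).
\end{proof}

\subsection{Invariant measures along a simulation}

Every simulation unfolds into a finite tree. The root is the last term, and the children of a node are the terms from which it is computed. Each node $s$ has a \emph{value} $\bV_s$, which is a subshift of some dimension $d_s$. On each branch, the number of sub-action nodes is at most the number of sub-actions of the simulation. We will also \emph{prune} trees: this turns a node into a leaf with the same value.

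In such a tree, we attach to each node $s$ a subgroup $\G_s$ of $\Z^{d_s}$. At the root it is the whole group. If $s'$ is a child of $s$, we put
\[
\G_{s'}=\begin{cases}
\iota(\G_s)&\text{if $s$ is the sub-action given by $\iota$,}\\
\iota^{-1}(\G_s)&\text{if $s$ is the superposition given by $\iota$,}\\
\G_s&\text{otherwise.}
\end{cases}
\]
Two remarks will be used repeatedly. If no ancestor of $s$ is a sub-action, then $\G_s=\Z^{d_s}$. If $s$ is not a superposition, then $\G_{s'}$ has the same rank as $\G_s$.

\begin{proposition}\label{replace}
Let $\bF_0\subseteq\X\subseteq\bF$. In a tree, choose some leaves $s$ with $\bV_s=\X$ and $\G_s\neq\{0\}$. Replace their value by $\bF_0$, and recompute the values of the other nodes. Then the new value of the root is contained in the old one and carries all its invariant measures.
\end{proposition}

\begin{proof}
Denote the new values by $\bV'_s$. The operations are monotone, so $\bV'_s\subseteq\bV_s$. We show, from the leaves to the root, that every $\G_s$-invariant measure $\mu$ on $\bV_s$ is carried by $\bV'_s$.

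At a modified leaf this is Lemma~\ref{wander}. For a product, apply the induction hypothesis to the two marginals. For a finite type operation, apply it to $\mu$ itself. For a factor or a sub-action with child $s'$, use (M2) to lift $\mu$ to a $\G_{s'}$-invariant measure on $\bV_{s'}$. The lift is carried by $\bV'_{s'}$, so $\mu$ is carried by $\bV'_s$. For a superposition with child $s'$, each of the countably many maps $x\mapsto(\sigma^ux)\circ\iota$ sends $\mu$ to a $\G_{s'}$-invariant measure on $\bV_{s'}$. Almost surely they all take their value in $\bV'_{s'}$, which means that $x\in\bV'_s$.
\end{proof}

\section{Study of the dimension of simulations}\label{sec:main}

\subsection{Two semi-orders on languages}

Let $\Lang$ and $\Lang'$ be sets of patterns. We say that $\Lang'$ is \emph{enumeration reducible} to $\Lang$~\cite{FR59}, and we write $\Lang'\leq_e\Lang$, if there is a recursively enumerable set $\Gamma$ of pairs $(p,Q)$, where $Q$ is a finite set of patterns, such that
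\[
p\in\Lang'\iff\text{there is }(p,Q)\in\Gamma\text{ with }Q\subseteq\Lang.
\]
This relation is transitive.

The semi-order $\Lang'\preceq\Lang$ of~\cite{AS09} is defined by machines with a semi-oracle, which stop as soon as one queried pattern belongs to $\Lang$. It is the special case in which every $Q$ has at most one element. We prove the upper bounds under the weaker hypothesis $\leq_e$, and the lower bounds with an example which satisfies $\preceq$. The optimal dimensions are therefore the same for both semi-orders.

\subsection{Closure theorem with optimal dimension}

\begin{theorem}\label{main}
Let $d_1,d_2\geq1$, and put
\[
D_1=d_1+d_2,\qquad D_2=\max(d_1,d_2)+1,\qquad D_k=\max(d_1,d_2+1)\ \text{ for }k\geq3.
\]
\begin{enumerate}
\item Let $\T_1\neq\emptyset$ and $\T_2$ be subshifts of dimensions $d_1$ and $d_2$, and let $k\geq1$. The following are equivalent:
\begin{enumerate}
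\item $\T_1$ simulates $\T_2$;
\item $\Lang(\T_2)^c\leq_e\Lang(\T_1)^c$;
\item $\T_1$ simulates $\T_2$ in dimension at most $D_k$, with at most $k$ sub-actions.
\end{enumerate}
\item There are a subshift $\X$ of dimension $d_1$ and a subshift $\Y=\T_{\Lang}$ of dimension $d_2$, with $\Lang\preceq\Lang(\X)^c$, such that $\X$ simulates $\Y$ and, for every $k\geq1$, every simulation of $\Y$ by $\X$ with at most $k$ sub-actions has dimension at least $D_k$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is the closure theorem of~\cite{AS09,JV19}. The new statements are (c) and part (2). Clearly (c) implies (a).

\subsubsection{Direct inclusion}\label{sec:direct}

For completeness we recall why (a) implies (b). Fix $\Lang$, and consider the class of subshifts $\T_P$ with $P\leq_e\Lang$. By Lemma~\ref{compact}, a pattern is absent from $\T_P$ if and only if, on some large cube, each of its finitely many extensions contains a pattern of $P$. So the set of all patterns absent from $\T_P$ is enumeration reducible to $\Lang$. In particular $\Lang(\T_P)^c\leq_e\Lang$.

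This class contains the full shifts. It is stable under product, finite type and superposition, since their forbidden patterns are listed directly from those of the arguments. A pattern is absent from a factor or a sub-action of $\T$ if and only if each of the finitely many patterns which would produce it is absent from $\T$. So the class is also stable under these two operations. Taking $\Lang=\Lang(\T_1)^c$ proves (b). Taking $\Lang=\emptyset$ proves the stability of effective subshifts.

\subsubsection{Reciprocal inclusion}

Assume (b), and let $\Gamma$ be the reduction. Let $(p_n)$, $\lambda$ and $\bB_0$ be defined as in Section~\ref{sec:oracle}, for the alphabet and the dimension of $\T_1$. We first treat the case $k=1$.

\head{Construction with one sub-action.}
The idea is to accompany a configuration $y$ by the code of a set $S$ of patterns which are claimed to appear in $\T_1$. An effective subshift checks $y$ against these claims. Each claim is then verified in its own copies of $\T_1$.

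\step{Step 1: the claims.}
Let $\bE$ be the set of triples $(y,t,c)$ on $\Z^{d_2}$, with $y$ on the alphabet of $\T_2$, for which there exist $\omega\in\Z_3$ and $S\subseteq\N$ such that:
\begin{itemize}
\item[(E1)] $(t,c)$ is a code of $S$ with phase $\omega$;
\item[(E2)] if $(p,Q)\in\Gamma$ and $p$ appears in $y$, then $p_n\in Q$ for some $n\in S$.
\end{itemize}
These requirements form a recursively enumerable family of conditions, each of which involves finitely many symbols of $(\omega,S,y,t,c)$. As for $\bK$, compactness shows that $\bE$ is an effective subshift.

\step{Step 2: the layers.}
Write the points of $\Z^{d_1+d_2}$ as $(u,g)$, with $u\in\Z^{d_1}$ and $g\in\Z^{d_2}$. Define two surjective homomorphisms by
\[
\theta_1(u,g)=u,\qquad\theta_2(u,g)=(g_1+u_1,g_2,\dots,g_{d_2}).
\]
Take the product of the following four layers:
\begin{itemize}
\item the superposition of $\T_1$, which gives an arbitrary element $x_g\in\T_1$ on each $\Z^{d_1}\times\{g\}$;
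\item the subshift $\theta_1^*\bB_0$, which gives the fields $\mathsf o,\mathsf z,\mathsf s,\mathsf r,\mathsf a$;
\item the subshift $\theta_2^*\bE$, which gives the fields $y,t,c$;
\item the full shift on $\{\off,\scan,\test\}$, whose letter is denoted by $m$.
\end{itemize}
The second and third layers are sofic by Theorem~\ref{lift}, so no sub-action has been used.

\step{Step 3: the local rules.}
At each site $(u,g)$ we impose the following rules. All fields are read at this site, and $m'$ stands for $m(u-e_1,g)$.
\begin{itemize}
\item[(R1)] If $\mathsf z=1$, then $m=\scan$ when $(t,c)=(1,1)$, and $m=\off$ otherwise.
\item[(R2)] If $\mathsf z=0$, then $m=m'$, with two exceptions. If $m'=\scan$ and $t\neq\mathsf r$, then $m=\test$. If $m'=\test$ and $\mathsf s=1$, then $m=\off$.
\item[(R3)] If $m=\test$ and $\mathsf a\neq\bot$, then $x_g(u)=\mathsf a$.
\end{itemize}
Let $\bS$ be the resulting subshift. Its dimension is $d_1+d_2$.

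\step{Step 4: the output.}
Take the sub-action of $\bS$ on $\{0\}\times\Z^{d_2}$, forbid the letters with $\mathsf o=0$, and keep only the field $y$. Call the result $\T'$. Thus $y\in\T'$ if and only if some element of $\bS$ has second layer $\lambda\circ\theta_1$ and third layer $(y,t,c)\circ\theta_2$, for some $(t,c)$.

\head{Correctness of the construction.}
Suppose that the second layer is $\lambda\circ\theta_1$, and that the third comes from a triple whose $(t,c)$ is a code of $S$ with phase $\omega$. Let $g$ be such that
\begin{equation}\label{query}
\omega+g_1\equiv3^n\pmod{3^{n+1}}\qquad\text{with }n\in S.
\end{equation}
We follow a line of direction $e_1$ in $\Z^{d_1}\times\{g\}$. By (R1), $m=\scan$ at $u_1=0$. For $0<u_1<3^n$ we have $\omega+g_1+u_1\equiv u_1\not\equiv0\pmod{3^n}$, so $t=\tau(u_1)=\mathsf r$ and the state remains $\scan$. At $u_1=3^n$ we have $\omega+g_1+u_1\equiv2\cdot3^n\pmod{3^{n+1}}$, so $t=2$ while $\mathsf r=1$, and the state becomes $\test$. It becomes $\off$ at $u_1=3^{n+1}$ and does not change afterwards. Therefore:
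\begin{quote}
$(*)$ under~\eqref{query}, on the half-space $u_1\geq0$ of $\Z^{d_1}\times\{g\}$, rule (R3) says exactly that $x_g$ spells $p_n$ on $R_n$.
\end{quote}

\step{Proof of $\T'\subseteq\T_2$.}
Let $y\in\T'$, take a corresponding element of $\bS$, and take $\omega$ and $S$ which satisfy (E1) and (E2). For each $n\in S$ some $g$ satisfies~\eqref{query}, so $p_n\in\Lang(\T_1)$ by $(*)$. Now let $p\in\Lang(\T_2)^c$. There is $(p,Q)\in\Gamma$ with $Q\subseteq\Lang(\T_1)^c$. This set $Q$ contains no $p_n$ with $n\in S$, so $p$ does not appear in $y$, by (E2). Hence $y\in\T_2$.

\step{Proof of $\T_2\subseteq\T'$.}
Let $y\in\T_2$. Put $S=\{n:p_n\in\Lang(\T_1)\}$, choose $\omega\in\Z_3\setminus\Z$, and let $(t,c)$ be the code of $S$ with phase $\omega$. If $(p,Q)\in\Gamma$ and $p$ appears in $y$, then $Q\not\subseteq\Lang(\T_1)^c$. So (E2) holds and $(y,t,c)\in\bE$.

Use this triple for the third layer and $\lambda$ for the second. Put $m=\off$ where $u_1<0$, and let (R1) and (R2) define $m$ elsewhere. If $(t,c)(g)\neq(1,1)$, then $m=\off$ on all of $\Z^{d_1}\times\{g\}$, and we choose any $x_g\in\T_1$. Otherwise, since $\omega+g_1\neq0$, condition~\eqref{query} holds for some $n\in S$, and we choose $x_g\in\T_1$ which spells $p_n$ on $R_n$. By $(*)$ all the rules are satisfied, so $y\in\T'$.

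\medskip
This proves (c) for $k=1$.

\head{Construction with two or three sub-actions.}
If $d_1=1$, then $D_k=D_1$ for all $k$ and there is nothing more to prove. Let $d_1\geq2$, and let $\T_1^\flat$ be given by Proposition~\ref{dimone}. By~\eqref{flat}, $p_n\in\Lang(\T_1)^c$ if and only if all the patterns of radius $3^n$ with $\mathsf o=1$ at $0$ and $m=1$ at $3^n$ belong to $\Lang(\T_1^\flat)^c$. In particular $\T_1^\flat$ is nonempty, and
\[
\Lang(\T_2)^c\leq_e\Lang(\T_1)^c\leq_e\Lang(\T_1^\flat)^c.
\]
By the case $k=1$, the subshift $\T_1^\flat$ simulates $\T_2$ in dimension $d_2+1$ with one sub-action. The two versions of Proposition~\ref{dimone} now give a simulation of $\T_2$ by $\T_1$ of dimension $\max(d_1+1,d_2+1)$ with two sub-actions, and one of dimension $\max(d_1,d_2+1)$ with three. This proves part (1).

\subsubsection{Optimality}

Fix a set $S\subseteq\N$ which is not recursive. Let $\X$ be given by Proposition~\ref{hard} in dimension $d_1$, and put
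\[
\Y=\bI\times\bK_S\qquad\text{in dimension }d_2.
\]
The subshift $\Y$ is obtained from the effective subshift $\bI\times\bK$ by forbidding, for each $j$, the segments of length $3^{j+1}$ whose reading disagrees with $S$ at $j$. Consider a segment whose reading gives the value $b$ to $j$. By Proposition~\ref{hard}(1), it must be forbidden if and only if $[q]\in\Lang(\X)^c$ for some $q$ whose radius $n$ satisfies $\kappa(n)=(j,1-b)$. A machine with semi-oracle can query these patterns one after the other. Let $\Lang$ be the set of elementary patterns which contain such a segment or a forbidden pattern of $\bI\times\bK$. Then $\Y=\T_{\Lang}$ and $\Lang\preceq\Lang(\X)^c$. By Section~\ref{sec:direct} and part (1), $\X$ simulates $\Y$.

We use two properties of $\Y$.
\begin{itemize}
\item[(Y1)] $\Y$ carries an invariant measure, but it contains no nonempty effective subshift.
\item[(Y2)] No flat subshift contained in $\Y$ carries all the invariant measures of $\Y$.
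\end{itemize}
Property (Y1) follows from (M1) and from Lemma~\ref{noeff}, by projecting onto $\bK_S$. For (Y2), Proposition~\ref{large} and (M1) give an invariant measure on $\bI$ of entropy more than $3/4$. Take its product with an invariant measure on $\bK_S$. If a flat subshift of $\Y$ carried this product, its projection into $\bI$ would contradict Proposition~\ref{small}.

Now fix a simulation of $\Y$ by $\X$, of dimension $D$, and consider its tree. We call \emph{$\X$-leaves} the leaves which come from the first term. By (Y1) there is at least one, and of course $D\geq d_1$.

\head{Any number of sub-actions.}
We claim that \emph{the tree contains a sub-action node of dimension $d_2$ whose child has dimension more than $d_2$}. This gives $D\geq\max(d_1,d_2+1)$.

Prune the tree at the first node of dimension less than $d_2$ on each path from the root. Suppose that the pruned tree has a node of dimension more than $d_2$, and take one closest to the root. Its parent has dimension exactly $d_2$, so it is a sub-action, and the claim holds.

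Otherwise all the nodes of the pruned tree have dimension $d_2$, except the new leaves, and these are exactly the children of the superposition nodes. An $\X$-leaf of dimension $d_2$ thus has no superposition among its ancestors, and its subgroup has rank $d_2$. Replace the value of these leaves by the sofic subshift $\bF_0$. By Lemma~\ref{flatstable} the new value of the root is flat. By Proposition~\ref{replace} it is contained in $\Y$ and carries all the invariant measures of $\Y$. This contradicts (Y2) and proves the claim.

\head{One sub-action.}
Suppose that the simulation has at most one sub-action and that $D<d_1+d_2$. All the sub-action nodes are copies of the same term. By the claim they have dimension $d_2$.

Let $s$ be an $\X$-leaf. If none of its ancestors is a sub-action, then $\G_s=\Z^{d_1}$. Otherwise exactly one ancestor is a sub-action, and the subgroup attached to it is $\Z^{d_2}$. The subgroup attached to its child is then a subgroup $\G$ of rank $d_2$ of $\Z^{D'}$, for some $D'\leq D$. We have $\G_s=\iota^{-1}(\G)$, where $\iota:\Z^{d_1}\to\Z^{D'}$ is the composition of the injections given by the superpositions in between. Since $d_1+d_2>D'$, the subgroups $\iota(\Z^{d_1})$ and $\G$ have a nonzero intersection. So $\G_s\neq\{0\}$ in both cases.

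We may therefore replace the value of all the $\X$-leaves by $\bF_0$. The new value of the root is effective. By Proposition~\ref{replace} it is nonempty and contained in $\Y$. This contradicts (Y1), so $D\geq d_1+d_2$.

\head{Two sub-actions.}
If $d_1\leq d_2$, then $D_2=d_2+1$ and the bound has already been proved. Suppose that $d_1>d_2$, that $D=d_1$ and that the simulation has at most two sub-actions.

Let $s$ be an $\X$-leaf, and let $\hat s$ be its closest ancestor of dimension less than $d_1$. It exists because the root has dimension $d_2$, and it is a sub-action. The nodes strictly between $s$ and $\hat s$ have dimension $d_1$, so none of them is a superposition. There are two cases.
\begin{itemize}
\item No ancestor of $\hat s$ is a sub-action. Then $\G_{\hat s}=\Z^{d_{\hat s}}$, and hence $\G_s\neq\{0\}$.
\item Some ancestor of $\hat s$ is a sub-action. Then no descendant of $\hat s$ is one, and $\bV_{\hat s}$ is effective by Proposition~\ref{hard}(2).
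\end{itemize}
Prune the tree at all the nodes $\hat s$ of the second case. The remaining $\X$-leaves belong to the first case, and we replace their value by $\bF_0$. All the leaves now have effective values, so the root has one too. By Proposition~\ref{replace} this value is nonempty and contained in $\Y$, which contradicts (Y1). So $D\geq d_1+1=D_2$.

\medskip
This completes the proof of Theorem~\ref{main}.\qed

\begin{remark}\label{rem:full}
If $\T_1$ has at least two elements, the full shifts can be built from $\T_1$. Indeed, a sub-action gives a one-dimensional subshift in which at least two letters appear. Superpose it on the rows of $\Z^2$ and take the sub-action on a column. The result is the full shift on these letters. Products, factors and superpositions then give all full shifts. So $\max(d_1,d_2+1)$ is also the optimal dimension for the closure of such a subshift $\T_1$ alone under the five operations.
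\end{remark}

\subsection{Two applications}

\subsubsection*{Superpositions do not replace the additional dimension}
By Lemma~\ref{flatstable}, everything of dimension $d$ which can be built within dimension $d$, from SFTs and from arbitrary subshifts of smaller dimension, is flat. By Proposition~\ref{small}, the effective subshift $\bI$ cannot be built in this way. So dimension $d+1$ is necessary in the theorem of~\cite{AS13,DRS12} even if all five operations may be iterated, and even with a free choice of lower-dimensional oracles.

\subsubsection*{A finite type operation is needed after the sub-action}
Let $\bS$ be a nonempty subshift, of any dimension, which $\X$ simulates without sub-action. In its tree all the subgroups $\G_s$ are nonzero. By Proposition~\ref{replace}, $\bS$ contains a nonempty effective subshift, and so does every factor of a sub-action of $\bS$. By (Y1), $\Y$ is not such a factor. The construction of~\cite{AS09} has precisely this form, so it cannot work as written for the pair $(\X,\Y)$. In our construction, the condition $\mathsf o=1$ of Step 4 is the missing operation.

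\section*{Conclusion}

The closure theorem holds in dimension $\max(d_1,d_2+1)$, and for no pair $(d_1,d_2)$ does it hold in a smaller dimension. Three sub-actions suffice to reach this value, and the exact cost of using only one or two is known as well. The following questions remain open.
\begin{itemize}
\item The proof that $\bI$ is not flat uses its entropy. In dimension at least $2$, is there an effective subshift of zero entropy which is not flat?
\item The lower bounds for one and two sub-actions use patterns of $\X$ which appear at most once in each configuration. What are the optimal dimensions for one and two sub-actions when $\T_1$ is minimal?
\end{itemize}

\begin{thebibliography}{DRS12}

\bibitem[AS09]{AS09}
N.~Aubrun and M.~Sablik.
An order on sets of tilings corresponding to an order on languages.
In \emph{STACS 2009}, pages 99--110, 2009. arXiv:0902.1602.

\bibitem[AS13]{AS13}
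N.~Aubrun and M.~Sablik.
Simulation of effective subshifts by two-dimensional subshifts of finite type.
\emph{Acta Appl. Math.}, 126:35--63, 2013.

\bibitem[BS19]{BS19}
S.~Barbieri and M.~Sablik.
A generalization of the simulation theorem for semidirect products.
\emph{Ergodic Theory Dynam. Systems}, 39(12):3185--3206, 2019.

\bibitem[CPV24]{CPV}
A.~Callard, L.~Paviet~Salomon and P.~Vanier.
Computability of extender sets in multidimensional subshifts: asymptotic growths, dynamical constraints.
arXiv:2401.07549.

\bibitem[DR18]{DR}
J.~Destombes and A.~Romashchenko.
Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts.
arXiv:1805.03929.

\bibitem[DRS12]{DRS12}
B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
\emph{J. Comput. System Sci.}, 78(3):731--764, 2012.

\bibitem[FR59]{FR59}
R.~M. Friedberg and H.~Rogers, Jr.
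Reducibility and completeness for sets of integers.
\emph{Z. Math. Logik Grundlagen Math.}, 5:117--125, 1959.

\bibitem[Hoc09]{Hoc09}
M.~Hochman.
On the dynamics and recursive properties of multidimensional symbolic systems.
\emph{Invent. Math.}, 176(1):131--167, 2009.

\bibitem[JV19]{JV19}
E.~Jeandel and P.~Vanier.
A characterization of subshifts with computable language.
In \emph{STACS 2019}, volume 126 of \emph{LIPIcs}, pages 40:1--40:16, 2019.

\bibitem[Mis76]{Mis76}
M.~Misiurewicz.
A short proof of the variational principle for a $\Z_+^N$ action on a compact space.
\emph{Ast\'erisque}, 40:147--157, 1976.

\bibitem[Ros22]{Ros22}
M.~Rosenfeld.
Finding lower bounds on the growth and entropy of subshifts over countable groups.
arXiv:2204.00394.

\end{thebibliography}

\end{document}
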